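\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hecke algebras attached to mod 2 modular forms of bounded weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be the mod $2$ reduction of $\eta(24z)$, and $W$ the span of the $D^k$, $(k,6)=1$. By a theorem of Monsky the completed Hecke algebra of $W$ is $Z/2[[T_7,T_{13}]][\varepsilon]/(\varepsilon^2)$. We compute every one of the finite Hecke algebras of which this is the limit. The annihilator of the $D^k$, $k\le n$, is generated by monomials in $T_7$, $T_{13}$ and $\varepsilon$, given by a rule involving binary digits. There is a parallel result in level 1. In general odd level such a monomial description is false. We show that it becomes true, in weights $96n+2$, after a correction depending on one further Hecke operator, for exactly those local components that don't occur among the odd forms of weight 2. The proofs rest on a mod 2 version of Selberg's formula for the Shimura lift.
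\end{abstract}

\section{Introduction}\label{s1}

For $f=\sum a_n(f)x^n$ in $Z/2[[x]]$ and $p$ an odd prime, put $T_pf=\sum a_{pn}(f)x^n+f(x^p)$. Write $F$ for the reduction $x+x^9+x^{25}+\cdots$ of $\Delta$, and $V$ for the span of the odd powers of $F$. Nicolas and Serre \cite{NS1}, \cite{NS2} proved that the completed Hecke algebra of $V$ is $Z/2[[T_3,T_5]]$.

Monsky \cite{M3} found an analog in level 3. Let $D=\sum x^{n^2}$, summed over the positive $n$ prime to 6, and let $W$ be the span of the $D^k$ with $k$ positive and prime to 6. He showed that the completed algebra generated by the $T_p$, $p>3$, on $W$ is
\[
\mathcal O=Z/2[[X,Y]][\varepsilon]/(\varepsilon^2),\qquad X=T_7,\quad Y=T_{13},\quad \varepsilon=T_5+\lambda(X,Y),
\]
where $\lambda$ is a power series without constant term. Monsky \cite{M35}, and Deo and Medvedovsky \cite{DM}, went on to determine the completed Hecke algebras of all mod 2 forms of levels 3 and 5. The Krull dimension of the $2$-adic Hecke algebra of any odd level is found in the recent preprint \cite{OAI}.

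These theorems concern a limit over all weights. About the terms of the limit one has comparisons between the weight and the order of nilpotence, \cite{NS1}, \cite{M3}, \cite{Med}. Our aim is to determine the terms themselves. We need the code of \cite{NS1}.

\begin{definition}\label{d11}
If $a$ is the sum of distinct $2^i$, then $g(a)$ is the sum of the corresponding $4^i$. Put $\nu(a,b)=g(a)+2g(b)$. So $\nu$ interleaves binary digits, and is a bijection $\mathbb N\times\mathbb N\to\mathbb N$.
\end{definition}

We'll show (Theorem \ref{t33}) that \emph{for every $n$, the Hecke algebra acting on the span of the $D^k$ in $W$ with $k\le n$ is}
\[
Z/2[X,Y,\varepsilon]\,\big/\,\big(\varepsilon^2,\ \varepsilon^eX^aY^b:\ e\in\{0,1\},\ 1+4e+6\nu(a,b)>n\big).
\]
Monsky's theorem is the limit $n\to\infty$ of this. (Our proof uses his result that $X$, $Y$ and $\varepsilon$ generate.) On the way we find the reduction mod 2 of the integral Hecke algebra of level 1 cusp forms in every weight (Corollary \ref{c26}).

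It's natural to hope for the same picture in every odd level. This is false, already for the space of all odd forms of level 3, and the last three sections find the correct statement. Let $A$ be a local factor of the completed Hecke algebra of the odd mod 2 forms for $\Gamma_1(N)$, the $U_p$ with $p\mid N$ included. Call $A$ ordinary if it doesn't occur among the odd forms of weight 2; all Eisenstein factors are ordinary. We'll show (Theorem \ref{t65}) that \emph{an ordinary $A$ is free of finite rank over a subring $Z/2[[z_0,z_1]]$, and contains an element $\kappa$ with the following property. Put}
\[
z_{i+2}=z_i^2+\kappa z_0z_1\cdots z_{i+1}.
\]
\emph{Then the annihilator of the odd forms of weight $96n+2$ is generated by the products of distinct $z_i$ for which $\sum2^i\ge n$.} When $\kappa=0$ these products are the $z_0^az_1^b$ with $\nu(a,b)\ge n$. The statement fails for every $A$ that isn't ordinary (Theorem \ref{t66}). We give no description of those factors, nor, in general level, of the intermediate weights.

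Our main tool is the transpose of the map $T\to T^2$. This is the Shimura lift read mod 2, and Lemmas \ref{l23} and \ref{l31} adapt Selberg's computation of the lift of a theta function times an eigenform; see Cipra \cite{Ci}. (The coefficients of square index of mod 2 forms are also used, in a study of $L$-values, in \cite{Pr}.) In general level we use as well a periodicity and a duality in the weight filtration. For single steps of the filtration these go back to Serre, Tate and Robert; see \cite{Se}. The thicker periodicity of Lemma \ref{l42} is of the kind familiar from \cite{MRW}.

\section{Preliminaries in level 1}\label{s2}

For $r$ odd there's a polynomial $T_r$ in the $T_p$, $p\mid r$, with
\begin{equation}\label{e21}
a_s(T_rf)=\sum_{d\mid(r,s)}a_{rs/d^2}(f),\qquad s\ge0 .
\end{equation}
Note that $T_r(f^2)=(T_rf)^2$. On $W$ we use only the $T_r$ with $(r,6)=1$. Each of $V$ and $W$ is a union of finite-dimensional Hecke-stable subspaces.

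\begin{lemma}\label{l21}
If $B$ is such a subspace, $(T,f)\to a_1(Tf)$ is a perfect pairing between the Hecke algebra of $B$ and $B$. An element of $V$ (or $W$) that is killed by the annihilator of $B$ lies in $B$.
\end{lemma}

\begin{proof}
Since $a_1(T_rf)=a_r(f)$, an $f$ orthogonal to every $T$ is $0$. If $T$ is orthogonal to $B$, then $a_r(Tf)=a_1(TT_rf)=0$ for all $r$ and all $f$ in $B$, so $T$ kills $B$. For the last assertion, take double orthogonals in a larger Hecke-stable space.
\end{proof}

Squaring is linear on a commutative $Z/2$-algebra, so we may make:

\begin{definition}\label{d22}
For $f$ in $V$ (or $W$), $Sf$ is the element of $V$ (or $W$) such that $a_1(T\,Sf)=a_1(T^2f)$ for all Hecke operators $T$.
\end{definition}

Evidently $S$ preserves each Hecke-stable subspace, and $S(T^2f)=T\,Sf$. By \eqref{e21}, for $n$ odd (or prime to 6),
\begin{equation}\label{e22}
a_n(Sf)=\sum_{d\mid n}a_{n^2/d^2}(f).
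\end{equation}
For $h$ in $Z/2[F]$ put $\Phi_h(x,y)=\sum_{r\ \mathrm{odd}}x^r\,(T_rh)(y)$.

\begin{lemma}\label{l23}
$S(Fh^8)=\Phi_h(x,x^2)$.
\end{lemma}

\begin{proof}
Let $n$ be odd. The odd $u$ with $0<u\le n$ correspond to the pairs $(r,s)$ with $r>0$, $s\ge0$ and $r+2s=n$, by $u=|r-2s|$. Since $n^2-u^2=8rs$, we have $a_{n^2}(Fh^8)=\sum_{r+2s=n}a_{rs}(h)$. Replace $n$ by $n/d$ and sum over $d\mid n$. By \eqref{e22} and \eqref{e21},
\[
a_n(S(Fh^8))=\sum_{r+2s=n}\ \sum_{d\mid(r,s)}a_{rs/d^2}(h)=\sum_{r+2s=n}a_s(T_rh).\qedhere
\]
\end{proof}

Let $V_n$ be spanned by $F,F^3,\ldots,F^{2n-1}$, and put $t_m=T_3^aT_5^b$ where $m=\nu(a,b)$. By \cite{NS2} the $t_m$ span the Hecke algebra of $V_n$. We have $t_{4m+c}=t_m^2t_c$ for $0\le c\le3$. As $T_p(F^k)$ involves only $F^j$ with $j\le k$ and $j\equiv pk\pmod 8$, each such $t_c$ maps $V_{n+c}$ into $V_n$. Finally $g(a+a')\ge g(a)+g(a')$ by \cite[Lemma 4.1]{M3}, so if $t_it_{i'}=t_j$ as monomials then $i+i'\le j$.

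Let $Q(n)$ be the assertion that every $t_m$ with $m\ge n$ kills $V_n$.

\begin{lemma}\label{l24}
Suppose $Q(n')$ holds for all $n'\le n$.
\begin{enumerate}
\item[(a)] If $0\le m<n$, then $\Phi_{F^m}$ is a sum of terms $F(x)^iF(y)^j$ with $i+2j\le2m+1$.
\item[(b)] If $T$ kills $V_n$, then $T^2$ kills $V_{4n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l21}, $t_0,\ldots,t_{n-1}$ are a basis of the Hecke algebra of $V_n$. Let $v_0,\ldots,v_{n-1}$ be the dual basis of $V_n$. By $Q(j+1)$, $V_{j+1}$ is spanned by $v_0,\ldots,v_j$, so $v_j$ has degree $2j+1$ in $F$. On $V_n$ we have $T_r=\sum_ia_r(v_i)t_i$. Also $t_iv_j$ is $v_{i'}$ if $t_it_{i'}=t_j$, and is $0$ if there's no such $i'$. Hence
\[
\Phi_{v_j}=\sum_{t_it_{i'}=t_j}v_i(x)v_{i'}(y),
\]
with $i+i'\le j$ in each term. So for odd $k<2n$, $\Phi_{F^k}$ is a sum of $F(x)^iF(y)^j$ with $i\ge1$ and $i+j\le k+1$.

Now let $m=2^ek$ with $k$ odd. Then $\Phi_{F^m}(x,y)=\Phi_{F^k}(x,y^{2^e})$, and $i+2^{e+1}j\le k+1+(2^{e+1}-1)k=2m+1$. Since $\Phi_1=F(x)$, (a) holds for $m=0$ too.

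By \eqref{e22}, $S(F^k)=0$ unless $k=8m+1$. If $m<n$, then (a) and Lemma \ref{l23} put $S(F^{8m+1})$ in $V_n$. So $S(V_{4n})\subset V_n$, and (b) follows from Lemma \ref{l21}.
\end{proof}

\begin{theorem}\label{t25}
The Hecke algebra of $V_n$ is the polynomial ring over $Z/2$ in $T_3$ and $T_5$, modulo the $T_3^aT_5^b$ with $\nu(a,b)\ge n$.
\end{theorem}

\begin{proof}
The algebra has dimension $n$, so it's enough to prove $Q(n)$. This is clear for $n\le1$. Suppose it holds up to some $n\ge1$, and take $m\ge n+1$. Write $n+1=4n'+c'$ and $m=4m'+c$ with $0\le c,c'\le3$, and note that $n'+1\le n$.

If $m'>n'$, then $t_{m'}$ kills $V_{n'+1}$. By Lemma \ref{l24}(b) its square kills $V_{4n'+4}$, which contains $V_{n+1}$. Otherwise $m'=n'$ and $c\ge c'$. Then $t_c$ maps $V_{n+1}$ into $V_{4n'}$, which is killed by $t_{n'}^2$. In both cases $t_m$ kills $V_{n+1}$.
\end{proof}

\begin{corollary}\label{c26}
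Let $\mathbf T_k$ be the ring generated by all the Hecke operators on the cusp forms of level 1 and weight $k$, and let $d$ be its rank. Then $\mathbf T_k/2$ is the polynomial ring over $Z/2$ in $T_2$, $T_3$ and $T_5$, modulo the $T_2^eT_3^aT_5^b$ with $2^e(1+2\nu(a,b))>d$.
\end{corollary}

\begin{proof}
$\mathbf T_k/2$ is dual to the reduction of the lattice of cusp forms, which has the basis $F,F^2,\ldots,F^d$. The operator $T_2$ kills the odd powers of $F$ and takes $F^{2j}$ to $F^j$. The other $T_p$ commute with squaring, so they act by polynomials in $T_3$ and $T_5$. For $j$ odd, Theorem \ref{t25} shows that $T_2^eT_3^aT_5^b$ kills $F^{2^ij}$ unless $i\ge e$ and $j\ge1+2\nu(a,b)$. So the listed monomials vanish. Exactly $d$ monomials remain.
\end{proof}

\section{The action of $T_7$, $T_{13}$ and $\varepsilon$ on $W$}\label{s3}

We take the following from section 2 of \cite{M3}. First, $T_p(D^k)$ involves only $D^j$ with $j\le k$ and $j\equiv pk\pmod{24}$. Next, $D^3=G$, where $G=F(x^3)$. Finally let $E=\sum x^{n^2}$, summed over the positive $n$ prime to 3. Then $D=E+E^4$, and the forms of weight 12 for $\Gamma_0(9)$, among them $F$ and $G$, are polynomials in $E$ of degree $\le12$. We write $pr$ for the map that deletes from a power series the terms with exponent divisible by 3.

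\begin{lemma}\label{l31}
Let $h=F^m$. Then in $W$,
\[
S(D^{24m+1})=pr\big(\Phi_h(x,x^6)+\Phi_h(x^3,x^2)\big).
\]
\end{lemma}

\begin{proof}
Let $(n,6)=1$. Since $D^{24m+1}=D\cdot h(x^{24})$, its coefficient of index $n^2$ is the sum of the $a_{(n^2-u^2)/24}(h)$ with $0<u\le n$ and $(u,6)=1$. Of the two numbers $(n\pm u)/2$, exactly one is even and exactly one is divisible by 3. So they are $r$ and $6s$, or $3r$ and $2s$, with $r$ odd. Every such decomposition of $n$ arises once, and $(n^2-u^2)/24=rs$. Summing over $d\mid n$ as in Lemma \ref{l23}, we get
\[
a_n(S(D^{24m+1}))=\sum_{r+6s=n}a_s(T_rh)+\sum_{3r+2s=n}a_s(T_rh).\qedhere
\]
\end{proof}

Let $W_n$ be spanned by the $D^k$ in $W$ with $k<6n$.

\begin{lemma}\label{l32}
If $T$ kills $W_n$, then $T^2$ kills $W_{4n}$.
\end{lemma}

\begin{proof}
By Theorem \ref{t25}, Lemma \ref{l24}(a) holds for all $m$. So $S(D^{24m+1})$ is the image under $pr$ of a polynomial in $F$ and $G$ of degree $\le2m+1$. All exponents in $E$ are 1 mod 3, so $pr$ merely deletes the $E^i$ with $3\mid i$. Hence $S(D^{24m+1})$ has degree $\le24m+12$ in $E$, and so degree $\le6m+3$ in $D$. By \eqref{e22}, $S$ kills the $D^k$ with $k\not\equiv1\pmod{24}$. Thus $S(W_{4n})\subset W_n$, and we apply Lemma \ref{l21}.
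\end{proof}

\begin{theorem}\label{t33}
For every $n$, the Hecke algebra acting on the span of the $D^k$ in $W$ with $k\le n$ is the quotient of $Z/2[X,Y,\varepsilon]/(\varepsilon^2)$ by the monomials $\varepsilon^eX^aY^b$, $e\in\{0,1\}$, with $1+4e+6\nu(a,b)>n$.
\end{theorem}

\begin{proof}
Put $u_m=X^aY^b$ where $m=\nu(a,b)$. The congruence mod 24 shows that $X$ and $Y$ lower the degree in $D$ by at least 6 and 12, and that $\varepsilon$ lowers it too. So for $0\le c\le3$, $u_c$ maps $W_{4m+c}$ into $W_{4m}$. Since $u_{4m+c}=u_m^2u_c$, Lemma \ref{l32} and an induction show that $u_m$ kills $W_m$.

It follows that $\varepsilon^eu_m$ kills each $D^k$ in $W$ with $k<1+4e+6m$. So the listed monomials vanish on our space. By \cite[Theorem 5.4]{M3} the remaining monomials span its Hecke algebra. Now $1+4e+6m$ runs once through the positive integers prime to 6. So the number of remaining monomials is the dimension of the space, and by Lemma \ref{l21} they form a basis.
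\end{proof}

With the last assertion of Lemma \ref{l21} this gives:

\begin{corollary}\label{c34}
The degree in $D$ of a non-zero $f$ in $W$ is the largest value of $1+4e+6\nu(a,b)$ for which $\varepsilon^eX^aY^bf\ne0$. In particular the element $m_{a,b}$ of the adapted basis of \cite{M3} has degree exactly $5+6\nu(a,b)$.
\end{corollary}

\begin{example}
For $n=25$ the relations are $\varepsilon^2$, $\varepsilon X^2$, $X^3$, $X^2Y$ and $Y^2$. For $n=6q^2$, $q$ a power of 2, they are $\varepsilon^2$, $X^q$ and $Y^q$.
\end{example}

\section{Spaces attached to the supersingular points}\label{s4}

From now on $N\ge5$ is odd; the forms of levels 1 and 3 are found in level 9. Let $C$ be the curve $X_1(N)$ over $Z/2$, in the model classifying imbeddings of $\mu_N$, so that $x$ is a local parameter at the rational cusp $\infty$. We recall some standard facts; see \cite{Gr}.

The Hasse invariant has weight 1 and expansion 1, and its divisor is the reduced divisor $\Sigma$ of supersingular points. So the mod 2 forms of weight $k$, identified with their expansions, are the functions on $C$ with polar divisor $\le k\Sigma$. The function $F$ has polar divisor $12\Sigma$, and vanishes exactly at the cusps. The differential $dx/x=dF/F$ has divisor $2\Sigma-\mathrm{cusps}$. So by Serre duality,
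\begin{equation}\label{e41}
H^1(C,\mathcal O_C(3\Sigma-\mathrm{cusps}))=0.
\end{equation}

A Hecke operator is now a polynomial in the diamond operators $\langle d\rangle$ and the $T_p$, $p$ odd, where $T_p=U_p$ for $p\mid N$. Put $\langle d\rangle=0$ when $(d,N)>1$. Then \eqref{e21} holds with $f$ replaced by $\langle d\rangle f$ in the term of index $d$. On functions, $T_p$ is a pull-back followed by a trace, for two maps to $C$ from a modular curve of level $Np$. These maps are \'etale over $\Sigma$, give the same inverse image of $\Sigma$, and pull $F$ back to $F(x)$ and $F(x^p)$. In particular they give the same pull-back of $dx/x$.

\begin{definition}\label{d41}\hspace{1em}
\begin{enumerate}
\item[(1)] $L$ is the product of the completions of the function field of $C$ at the points of $\Sigma$. The weight $w(\varphi)$ of $\varphi$ in $L$ is the largest of its pole orders, a zero counting as a pole of negative order. $L_k$ consists of the elements of weight $\le k$.
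\item[(2)] $P$ consists of the $F\varphi^2$, $\varphi$ in $L$. For $n$ in $Z$, $P_n=P\cap L_{24n+2}=F^{2n}P_0$.
\item[(3)] $K$ is the space of odd forms, that is, forms lying in $xZ/2[[x^2]]$. We put $K(k)=K\cap L_k$ and $K_n=K(24n+2)$.
\end{enumerate}
\end{definition}

Let $\theta\varphi=d\varphi/(dx/x)$. Since $\theta F=F$, $\theta$ is the projection of $L$ on $P$ along the squares. So $K\subset P$, and we may define $U$ by $\varphi=\theta\varphi+(U\varphi)^2$; on expansions $U$ is $U_2$. Elements of $P$ have even weight. As $dx/x$ has double zeros on $\Sigma$,
\begin{equation}\label{e42}
\theta L_k\subset L_{k+2}\ \text{ for $k$ even},\qquad w(U\varphi)\le\tfrac12(w(\varphi)+3).
\end{equation}
Both $\theta$ and $U$ take cusp forms to cusp forms. The Hecke operators act on $L$, preserve each $L_k$, and commute with $\theta$, $U$ and squaring. Lemma \ref{l21}, Definition \ref{d22}, \eqref{e22} and Lemma \ref{l23} carry over to $K$, with $h$ any form; one inserts $\langle d\rangle$ in the terms of index $d$.

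\begin{lemma}\label{l42}
Let $q$ be a power of 2. For any Hecke operator $T$ and any $\varphi$ in $L$,
\[
w\big(T(F^q\varphi)+F^qT\varphi\big)\le w(\varphi)+6q.
\]
So if $0\le b-a\le q/2$, multiplication by $F^{2q}$ is a Hecke-isomorphism of $P_b/P_a$ with $P_{b+q}/P_{a+q}$.
\end{lemma}

\begin{proof}
For $n$ odd, $\sum(\sigma_3(m)-\sigma_3(m/n))x^m$ is a form of weight 4 for $\Gamma_0(n)$. Applying $\theta$ to its reduction gives $F(x)+F(x^n)$, which therefore has weight $\le6$. Hence
\begin{equation}\label{e43}
F(x)^q+F(x^n)^q\ \text{ has weight}\ \le6q.
\end{equation}
Taking $n=p$ we get the inequality for $T_p$. It's trivial for $\langle d\rangle$, and it passes to sums and products.
\end{proof}

Over the field obtained by adjoining the $N$th roots of 1 to $Z/2$ there's a Fricke involution $\varphi\to\varphi^*$. It takes $F$ to $F(x^N)$, fixes $\Sigma$ and $dx/x$, and conjugates each Hecke correspondence into its transpose. Put
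\[
[\varphi,\psi]=\sum_{\Sigma}\operatorname{res}\ \varphi\,\psi^*\,dx/x .
\]
When we speak of orthogonal complements for this pairing, scalars are understood to be extended to that field. Finite-dimensional modules that become isomorphic over an extension field are already isomorphic, so this causes no trouble.

\begin{lemma}\label{l43}
The pairing is symmetric, and the Hecke operators are self-adjoint. The orthogonal complement of $L_k$ in $L$ is $L_{2-k}$, and that of $P_n$ in $P$ is $P_{-n}$.
\end{lemma}

\begin{proof}
Residues are compatible with traces, so the first sentence follows from the properties of $*$. The assertion about $L_k$ holds because $dx/x$ has double zeros. Now $P$ is orthogonal to the squares, since $\varphi\psi^2dx/x=d(\varphi\psi^2)$ for $\varphi$ in $P$. So the complement of $P_n$ in $P$ is $\theta(L_{-24n})$. This lies in $P_{-n}$ by \eqref{e42}. It's all of $P_{-n}$, as we see by integrating $\varphi\,dx/x$ term by term.
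\end{proof}

\begin{lemma}\label{l44}
The map $K\to P/P_0$ has kernel $K_0$, and its cokernel is dual to $K_0$ as a Hecke-module.
\end{lemma}

\begin{proof}
If $f=Fh^2$ then $f\,dx/x=df=h^2dF$. An exact differential has no simple poles. So a rational function $f$ of this shape lies in $K$ exactly when $h^2dF$ is regular off $\Sigma$; and $f$ in $P$ lies in $P_0$ exactly when $h^2dF$ is regular on $\Sigma$. The divisor of $dF$ is twice a divisor $\Theta$ (the canonical theta characteristic of \cite{Mu}). Thus the kernel and cokernel are $H^0$ and $H^1$ of $\mathcal O_C(\Theta)$, and by Riemann--Roch they have the same dimension. By the residue theorem $[K,K]=0$. So Lemma \ref{l43} gives a Hecke-linear map of the cokernel onto the dual of $K_0$, and this must be bijective.
\end{proof}

\begin{lemma}\label{l45}
Let $k\ge4$ be even, and suppose $T$ kills $K(k+2)$.
\begin{enumerate}
\item[(a)] $T$ kills the cusp forms of weight $k$. Also $TL_k\subset L_3$ and $TL_{-1}\subset L_{2-k}$.
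\item[(b)] If $k\ge16$, then $TL_k\subset L_{2-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a cusp form of weight $k$. By \eqref{e42} each $\theta U^jh$ lies in $K(k+2)$. So $\theta U^jTh=0$ for all $j$, and $Th=0$. By \eqref{e41}, $L_k$ is the sum of $L_3$ and these cusp forms. Hence $TL_k=TL_3\subset L_3$, and Lemma \ref{l43} gives $TL_{-1}\subset L_{2-k}$.

If $k\ge16$, then $T$ kills $L_{15}/L_{11}$. By Lemma \ref{l42} with $q=1$ it kills $L_3/L_{-1}$. So $TL_k=TL_3\subset L_{-1}$, and Lemma \ref{l43} now gives $TL_3\subset L_{2-k}$.
\end{proof}

Let $\mathbf T$ be the inverse limit of the Hecke algebras of the $K(k)$; it's the dual of $K$. By Lemma \ref{l45} the Hecke action on cusp forms and on $L$ extends by continuity to $\mathbf T$. The lemmas of this section then hold for all $T$ in $\mathbf T$.

\section{The action of $S$ near the supersingular points}\label{s5}

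Choose a basis $e_\alpha$ of $K$ that contains a basis of each $K(k)$, and define $T_\alpha$ in $\mathbf T$ by $a_1(T_\alpha e_\beta)=\delta_{\alpha\beta}$. Then $T_\alpha$ kills $K(w(e_\alpha)-2)$, and $T_r=\sum a_r(e_\alpha)T_\alpha$ for $r$ odd.

\begin{definition}\label{d51}
For $\varphi$ in $L$, $\Lambda(\varphi)=\sum_\alpha e_\alpha\,(T_\alpha\varphi)^2$. For $f$ in $P$, $\gamma(f)=U^3(f/F)$ and $\Psi(f)=\Lambda(\gamma(f))$.
\end{definition}

These maps are additive. The series converges in $P$, because by Lemma \ref{l45}(b),
\begin{equation}\label{e51}
w\big(e_\alpha(T_\alpha\varphi)^2\big)\le12-w(e_\alpha)\quad\text{if}\quad w(e_\alpha)\ge\max(20,\,w(\varphi)+4).
\end{equation}
Note that $\gamma(F^{8n}f)=F^n\gamma(f)$. Since $f/F$ is a square, two applications of \eqref{e42} give
\begin{equation}\label{e52}
w(\gamma(f))\le\tfrac18(w(f)+6).
\end{equation}

\begin{lemma}\label{l52}
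$\Psi(P_1)\subset P_1$, and $\Psi(P_{-1})\subset P_0$.
\end{lemma}

\begin{proof}
Let $\varphi=\gamma(f)$. If $f$ is in $P_1$, then $w(\varphi)\le4$. The terms of $\Lambda(\varphi)$ with $w(e_\alpha)\le18$ have weight $\le26$, and \eqref{e51} takes care of the rest.

If $f$ is in $P_{-1}$, then $w(\varphi)\le-2$. Write $w(e_\alpha)=2m+2$; we want $w(T_\alpha\varphi)\le-m$. This is clear for $m\le2$. For $m\ge4$, Lemma \ref{l45}(a) gives $w(T_\alpha\varphi)\le4-2m\le-m$. For $m=3$ it shows that $T_\alpha$ kills $L_4/L_3$. But $\varphi\to F\varphi^4$ is a Hecke-linear imbedding of $L_{-2}/L_{-3}$ in $L_4/L_3$. So $w(T_\alpha\varphi)\le-3$.
\end{proof}

\begin{lemma}\label{l53}
Let $K'$ consist of the $f$ in $K$ for which $\gamma(f)$ is a cusp form. Then $S=\Psi$ on $K'$, and $K=K'+K(36)$.
\end{lemma}

\begin{proof}
$F\gamma(f)^8$ is the part of $f$ in which the exponents are 1 mod 8, and $\gamma$ commutes with the $\langle d\rangle$. So if $h=\gamma(f)$ is a cusp form, \eqref{e22} and Lemma \ref{l23} give
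\[
Sf=S(Fh^8)=\sum_{r\ \mathrm{odd}}x^r(T_rh)^2=\Lambda(h).
\]

Now take any $f$ in $K$. The function $\gamma(f)$ is regular away from $\Sigma$ and the cusps. At a cusp $\theta$ doesn't lower orders, so $2\operatorname{ord}(U\varphi)\ge\operatorname{ord}(\varphi)$, and $F\gamma(f)^8$ is regular there. By \eqref{e41} there's a function $\varphi$ of weight $\le3$ such that $\gamma(f)+\varphi$ is a cusp form. Then $F\varphi^8$ lies in $K(36)$, and $f+F\varphi^8$ lies in $K'$.
\end{proof}

\begin{theorem}\label{t54}
Let $q\ge4$ be a power of 2, and let $f$ in $K$ have weight $\le104q-6$. Then
\[
Sf\equiv F^{2q}\,\Psi(F^{-8q}f)\pmod{P_q}.
\]
In particular $S(K_{4q-1})\subset K_q$ and $S(K_{4q+1})\subset K_{q+1}$.
\end{theorem}

\begin{proof}
The last sentence follows from the congruence and Lemma \ref{l52}. If $f$ is in $K(36)$, both sides of the congruence lie in $P_q$. So we may assume that $h=\gamma(f)$ is a cusp form. Put $\varphi=h/F^q$. By \eqref{e52}, $w(h)\le13q$ and $w(\varphi)\le q$. By Lemma \ref{l53} it's enough to show that for each $\alpha$,
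\[
e_\alpha\,(T_\alpha h+F^qT_\alpha\varphi)^2\quad\text{has weight}\ \le24q+2.
\]
The expression in parentheses has weight $\le7q$ by Lemma \ref{l42}. This settles the case $w(e_\alpha)\le10q+2$.

Suppose then that $w(e_\alpha)\ge10q+4$, so that $T_\alpha$ kills $K(10q+2)$. By \eqref{e51} we need only bound the weight of $e_\alpha(T_\alpha h)^2$. By Lemma \ref{l45}(a), $T_\alpha h=0$ unless $w(e_\alpha)\le13q+2$. The same lemma shows that $T_\alpha$ kills $Uh$, whose weight is $\le10q$. So $T_\alpha h=T_\alpha\theta h$, which lies in $K$.

Now let $T'$ be any operator killing $K(4q+2)$. We have $\theta h=F^q\theta\varphi$ with $w(\theta\varphi)\le q+2$. By Lemma \ref{l45}(b), $w(T'\theta\varphi)\le2-4q$. By Lemma \ref{l42}, $w(T'\theta h)\le8q+2$, and so $T'T_\alpha\theta h=0$. Lemma \ref{l21} then gives $w(T_\alpha h)\le4q+2$. So $e_\alpha(T_\alpha h)^2$ has weight $\le21q+6\le24q+2$.
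\end{proof}

\section{The algebra $A$, acting on $K$}\label{s6}

Let $(A,\mathfrak m)$ be a local factor of $\mathbf T$, with idempotent $\iota$. It's well known that $A$ is noetherian. Indeed the $T_p$ and $\langle p\rangle$, $p\nmid2N$, are the traces and determinants of a Galois pseudorepresentation, whose deformation ring is noetherian \cite{Ch}, and there are only finitely many other generators. Let $I_n$ be the annihilator in $A$ of $K_n$. Then $I_a/I_b$ is dual to $\iota(K_b/K_a)$.

\begin{definition}\label{d61}
$A$ is ordinary if $\iota K_0=0$.
\end{definition}

An odd eigenform of weight 2 is a cusp form killed by $T_2$. By Fontaine's theorem \cite[Theorem 2.6]{Ed} its Galois representation is irreducible on a decomposition group at 2. So $A$ is ordinary whenever its residual representation is reducible at 2, and in particular when it is Eisenstein.

We assume that $A$ is ordinary until the end of Theorem \ref{t65}. By Lemma \ref{l44}, $\iota K_n=\iota(P_n/P_0)$ for $n\ge0$.

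\begin{lemma}\label{l62}
Let $q\ge2$ be a power of 2.
\begin{enumerate}
\item[(a)] $A/I_q$ is Gorenstein, and $I_q/I_{2q}$ is free of rank 1 over $A/I_q$.
\item[(b)] If $z$ generates $I_q/I_{2q}$ and $0\le n\le q$, then multiplication by $z$ maps $I_n/I_q$ onto $I_{q+n}/I_{2q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the moment allow $q=1$. By Lemmas \ref{l42} and \ref{l43},
\[
\iota(K_{2q}/K_q)\cong\iota(P_0/P_{-q})\cong A/I_q.
\]
So $\iota K_1\ne0$, for otherwise $\iota K$ would be $0$. Furthermore $I_q/I_{2q}$ is the dual of $A/I_q$; it has annihilator $I_q$ and a simple socle. The socle of $A/I_{2q}$ kills $I_q/I_{2q}$, so lies in $I_q/I_{2q}$, and so is simple. (This is Fossum's argument \cite{Fo}.) Thus $A/I_q$ is Gorenstein, and so is its own dual, for $q\ge2$. This gives (a).

Let $I'$ be the inverse image of $I_{q+n}$ under multiplication by $z$. If $n\le q/2$, Lemma \ref{l42} gives $I_q/I_{q+n}\cong A/I_n$, and so $I'=I_n$. If $n\ge q/2$, it gives $I_{q+n}/I_{2q}\cong I_n/I_q$. Then the ideals $I'/I_q$ and $I_n/I_q$ of the Gorenstein ring $A/I_q$ have the same annihilator, and again $I'=I_n$.
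\end{proof}

\begin{lemma}\label{l63}
If $f$ is in $\iota K$, then $\Psi(f)\equiv Sf\pmod{P_0}$.
\end{lemma}

\begin{proof}
A non-zero element of $A$ lies outside some $I_q$, and by Lemma \ref{l62}(a) doesn't kill $I_q$. So $A$ has zero socle, and $\mathfrak m$ contains a non-zero-divisor $t$. Replacing $t$ by a power, we may assume it kills $K(36)$. By duality $t^2K=\iota K$. So by Lemma \ref{l53}, $f=t^2f_1$ for some $f_1$ with $\Psi(f_1)=Sf_1$.

Take $q$ large. By Lemma \ref{l42}, $F^{8q}f+t^2(F^{8q}f_1)$ lies in $K_{4q-1}$. Theorem \ref{t54} and Lemma \ref{l42} then show that, mod $P_q$,
\[
F^{2q}\Psi(f)\equiv S(F^{8q}f)\equiv t\,S(F^{8q}f_1)\equiv t(F^{2q}Sf_1)\equiv F^{2q}\,t\,Sf_1=F^{2q}Sf.\qedhere
\]
\end{proof}

Let $\ell:P/P_0\to Z/2$ be the projection on $\iota(P/P_0)=\iota K$, followed by $a_1$. Let $q\ge4$ be a power of 2. We say that $z$ in $A$ is \emph{$q$-normalized} if
\[
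a_1(zf)=\ell(F^{-2q}f)\quad\text{for all $f$ in }\iota K_{q+1}.
\]
Such $z$ exist by Lemma \ref{l21}, and lie in $I_q$. By Lemma \ref{l42} the condition says that $z:\iota(K_{q+1}/K_q)\to\iota K_1$ is the inverse of multiplication by $F^{2q}$. So $z$ generates $I_q/I_{q+1}$, and therefore generates the cyclic module $I_q/I_{2q}$.

\begin{lemma}\label{l64}
If $z$ is $q$-normalized and $f$ is in $\iota K_{2q}$, then $zf\equiv F^{-2q}f\pmod{P_{q-1}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l62}(a), $z$ maps $\iota K_{2q}$ into $K_q$, and $\iota K_{2q}$ is a cyclic module. On this module put $\beta(f,f')=[F^{-4q}f,zf']$. By Lemmas \ref{l42} and \ref{l43}, $\beta(Tf,f')=\beta(f,Tf')$. As the module is cyclic, $\beta$ is symmetric.

Take $f_0$ in $\iota K_1$, and let $f'=\iota(F^{2q}f_0)$. Then $f'\equiv F^{2q}f_0\pmod{P_q}$ and $zf'=f_0$. So the symmetry of $\beta$ gives
\[
[zf,F^{-2q}f_0]=[F^{-4q}f,f_0].
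\]
The right side equals $[F^{-2q}f,F^{-2q}f_0]$. For $F^{-4q}ff_0^*$ has weight $\le28$, while $1+(F/F^*)^{2q}$ has weight $\le-12q$ by \eqref{e43}. Now the class of $zf+F^{-2q}f$ lies in $\iota(P_q/P_{q-1})$, and the $F^{-2q}f_0$ fill out the dual space $\iota(P_{1-q}/P_{-q})$. So this class is $0$.
\end{proof}

\begin{theorem}\label{t65}
Let $A$ be ordinary. Then there are $z_0$, $z_1$ and $\kappa$ in $\mathfrak m$ with the following properties. Define
\[
z_{i+2}=z_i^2+\kappa z_0z_1\cdots z_{i+1},
\]
and when $m$ is the sum of distinct $2^i$ let $z^{(m)}$ be the product of the corresponding $z_i$.
\begin{enumerate}
\item[(1)] For each $n\ge1$, the annihilator in $A$ of the odd forms of weight $96n+2$ is generated by the $z^{(m)}$ with $m\ge n$.
\item[(2)] $A$ is Gorenstein, and is free of some finite rank $\rho$ over the power series ring $Z/2[[z_0,z_1]]$. The ideal in (1) has codimension $n\rho$.
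\end{enumerate}
\end{theorem}

\begin{proof}
Let $z_0$ be 4-normalized and $z_1$ be 8-normalized. Choose $\kappa$ so that $a_1(\kappa f)=\ell\Psi(F^{-8}f)$ for $f$ in $\iota K_4$. By Lemma \ref{l52}, $\kappa$ lies in $I_3$.

We claim that each $z_i$ is $2^{i+2}$-normalized. Suppose this holds for $z_0,\ldots,z_{i+1}$. Put $q=2^{i+2}$ and $\pi=z_0\cdots z_{i+1}$. By Lemma \ref{l62}(b), $\pi$ lies in $I_{4q-4}$. For $f$ in $\iota K_{4q+1}$, Theorem \ref{t54} gives
\begin{equation}\label{e61}
a_1(z_i^2f)=a_1(z_i\,Sf)=\ell\Psi(F^{-8q}f).
\end{equation}
The space $\iota K_{4q+1}$ is spanned by elements of two kinds.

Suppose first that $f$ is in $\iota K_{4q}$. Applying Lemma \ref{l64} to $z_{i+1},\ldots,z_0$ in turn, we find that $\pi f\equiv F^{8-8q}f\pmod{P_3}$. By Lemma \ref{l52} and the choice of $\kappa$, $a_1(\kappa\pi f)$ is also $\ell\Psi(F^{-8q}f)$. So $a_1(z_{i+2}f)=0=\ell(F^{-8q}f)$.

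Suppose next that $f=\iota(F^{8q}f_0)$ with $f_0$ in $\iota K_1$. Since $\kappa f_0=0$, Lemma \ref{l42} puts both $f+F^{8q}f_0$ and $\kappa f$ in $K_{2q+1}$, which lies in $K_{4q-4}$. So $\kappa\pi f=0$. By \eqref{e61} and Lemmas \ref{l52} and \ref{l63},
\[
a_1(z_{i+2}f)=\ell\Psi(f_0)=a_1(Sf_0)=a_1(f_0)=\ell(F^{-8q}f).
\]
This proves the claim.

Lemma \ref{l62}(b) and an induction on $m$ now show that $I_{4m}/I_{4m+4}$ is free over $A/I_4$ with basis $z^{(m)}$. The $I_n$ tend to $0$ and the ideals of $A$ are closed. So we get (1), and the codimension is $n\rho$ where $\rho=\dim A/I_4$. Since $z_i$ divides $z_{i+2}$, we also see that $I_{2^{i+2}}=(z_i,z_{i+1})$.

It remains to show that $z_0,z_1$ is a regular sequence. Let $R_i\subset A^2$ be the module of relations between $z_i$ and $z_{i+1}$, and call the multiples of $(z_{i+1},z_i)$ trivial. Put $c=\kappa z_0\cdots z_i$. Then $(v,u)\to(uz_i,\,v+uc)$ maps $R_{i+1}$ to $R_i$, and takes trivial relations to trivial relations. By Lemma \ref{l62}(a) the first coordinate of an element of $R_i$ lies in $(z_i,z_{i+1})$. So the map is onto modulo trivial relations. The product of two consecutive such maps has its matrix entries in $\mathfrak m$. Hence each element of $R_0$ is a limit of trivial relations, and is itself trivial.

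So $z_0,z_1$ is a regular sequence. The quotient $A/I_4$ is finite and Gorenstein, and (2) follows.
\end{proof}

\begin{remark}
By Lemma \ref{l21}, (1) says that $f$ in $\iota K$ has weight $\le96n+2$ exactly when the $z^{(m)}$, $m\ge n$, kill it. In this form it passes to every Hecke-stable subspace, for example to the forms for $\Gamma_0(N)$.
\end{remark}

Neither the hypothesis on $A$ nor the term involving $\kappa$ can be dropped.

\begin{theorem}\label{t66}
If $A$ isn't ordinary, there are no $z_0$, $z_1$ and $\kappa$ satisfying (1) and (2) of Theorem \ref{t65}.
\end{theorem}

\begin{proof}
Suppose there are, and let $q\ge4$ be a power of 2. By (1), $I_{2q}/I_{3q}$ is cyclic. By Lemma \ref{l42}, multiplication by $F^{4q}$ is a Hecke-linear imbedding of $K_q/K_0$ in $K_{3q}/K_{2q}$. Dually, $I_0/I_q$ is a quotient of $I_{2q}/I_{3q}$, and is cyclic. Taking $q$ so large that $I_q\subset\mathfrak mI_0$, we find that $I_0$ is principal. But $I_0$ is a proper ideal of finite codimension, and by (2) $A$ has Krull dimension 2. This contradicts Krull's principal ideal theorem.
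\end{proof}

\begin{example}
Let $N=9$. Then $C$ has genus 0, so every $A$ is ordinary. If we could take $\kappa=0$ in each of them, the squares of the elements of $I_4$ would lie in $I_{16}$, and $S$ would map $K(386)$ into $K(98)$.

Now put $s=F+G$. Since $s^4=FG$ by \cite[Theorem 2.9]{M3}, $s$ has polar divisor $6\Sigma$. The odd form $f=s^3G^{30}$ of level 3 has weight 378. The part of $f$ in which the exponents are 1 mod 8 is $FG^{32}$. For $r$ odd, $T_rG$ is $G$ when $r$ is a square, $F$ when $r$ is 3 times a square, and $0$ otherwise. So Lemma \ref{l23} gives
\[
Sf=FG^8+GF^8=sG^8+Gs^8,
\]
which has weight 102. Thus the correction is needed for the space of all odd forms of level 3, although by Theorems \ref{t25} and \ref{t33} it isn't needed for $V$ or for $W$.
\end{example}

\end{document}
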